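\documentclass[prx,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}
\title{Excitonic skin effect in the thermodynamic limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the excitonic skin effect occurs in the full interacting model of a dissipative ladder, at every system size. The effect was predicted from a second-order model that conserves the exciton number, whereas the microscopic Hamiltonian creates excitons at the same order as it moves them. Below a size-independent value of the fermion tunneling, we show that the one-exciton band is exactly real and obeys an exact Hatano-Nelson equation with an energy-dependent imaginary vector potential. All but at most two of its states are exponentially localized at one edge. The gain and loss may have any strength below the exceptional point. We also determine the exponential rate at which the critical pairing of the associated non-Hermitian Kitaev model vanishes with size. This rate falls to zero at an explicit exciton energy, above which the critical skin effect is absent.
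\end{abstract}
\maketitle

Non-reciprocal tunneling pushes the eigenstates of an open chain to one end, a phenomenon known as the skin effect~\cite{Hatano,Yao,Zhang,Okuma}. In the Hatano-Nelson chain it follows from an imaginary gauge transformation, which also shows that the spectrum is real. Perturbations that spoil this transformation can act in two ways. Weak longer-range tunneling leaves the spectrum real up to a finite threshold~\cite{Song}. A coupling between two chains of opposite non-reciprocity instead makes it complex at a threshold that vanishes exponentially with size. The latter is the critical skin effect~\cite{Li,Yokomizo,FQin,Wang}.

Skin effects have also been found for interacting particles, including clusters, multipoles, quasiparticles, and the collective modes of Mott insulators and Luttinger liquids~\cite{Shen,Gliozzi,Micallo,Yoshida,Ekman,YQin}. Xu and Zhou~\cite{Xu} proposed one for the excitons of a bilayer with an in-plane magnetic field and layer-dependent gain and loss. They derived a Hatano-Nelson model for the exciton at second order and weak dissipation, and supported it by simulating seven rungs. They also mapped nearest-neighbor interactions to a non-Hermitian Kitaev model, and observed numerically that its critical pairing decreases exponentially with size. These two findings leave open whether the excitonic skin effect survives in a large system. As we shall see, the onsite interaction alone already creates excitons, and the gauge transformation magnifies these processes exponentially.

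Here, we show that it does survive. For weak tunneling, we construct the one-exciton eigenstates of the microscopic Hamiltonian to all orders, with bounds independent of the size. Their energies are real, and their excess density sits at one edge. We then find the decay rate of the critical pairing in the Kitaev model as a function of the exciton energy. The rate vanishes at a finite energy, and weakly tunneling excitons lie far above it.

Our construction of dressed states adapts the expansions of Kirkwood and Thomas, Datta and Kennedy, and in particular Yarotsky for Hermitian quasiparticles~\cite{KT,DK,Yarotsky}. Ground states at complex coupling were treated in Ref.~\cite{DFPR}. Such expansions do not by themselves give a real spectrum, because their corrections exceed the level spacing of a long chain. The additional step is an exact reduction of the band to nearest-neighbor form.

We consider the open ladder of Ref.~\cite{Xu}, with $L$ rungs and $L$ fermions. Its Hamiltonian is $\hat H=\hat H_0+\sum_b\hat\Phi_b$, where $b=(j,j+1)$ labels the bonds and
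\begin{equation}
\begin{split}
\hat H_0&=\sum_j\big[\hat c_j^\dagger(\Omega\sigma_x+i\gamma\sigma_z)\hat c_j+V_0\hat n_{j\uparrow}\hat n_{j\downarrow}\big],\\
\hat\Phi_b&=-t\big(\hat c_j^\dagger e^{i\phi\sigma_z}\hat c_{j+1}+h.c.\big)+U\hat n_j\hat n_{j+1}+\Delta\hat s_j\hat s_{j+1}.
\end{split}\label{H}
\end{equation}
The spinor $\hat c_j=(\hat c_{j\uparrow},\hat c_{j\downarrow})^T$ describes the two layers, $\hat n_j=\hat n_{j\uparrow}+\hat n_{j\downarrow}$, and $\hat s_j=\hat n_{j\uparrow}-\hat n_{j\downarrow}$. The interlayer tunneling is $\Omega$, the gain and loss rates are $\pm\gamma$, and the flux per plaquette is $2\phi$. In the notation of Ref.~\cite{Xu}, $U=U_0+V_1/2$ and $\Delta=U_0-V_1/2$. We assume $V_0>0$ and $|\gamma|<\Omega$. We take $U$ and $\Delta$ to be of the order of the exciton bandwidth, by fixing $U/t^2$ and $\Delta/t^2$ at arbitrary real values.

We first treat the dissipation exactly. Let $h=\sqrt{\Omega^2-\gamma^2}$, $\sinh\theta=\gamma/h$, and
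\begin{equation}
\mathcal S=\frac{1}{\sqrt{2\cosh\theta}}\begin{pmatrix}1&-i\\1&i\end{pmatrix}e^{-\theta\sigma_x/2},\qquad a_j=\mathcal S^{-1}\hat c_j,\qquad \bar a_j=\hat c_j^\dagger\mathcal S .
\end{equation}
The components $a_{j\pm}$ and $\bar a_{j\pm}$ obey the canonical anticommutation relations, although they are not adjoints. The rung states $|\pm\rangle=\bar a_\pm|0\rangle$ are normalized and have overlap $-\gamma/\Omega$. The interaction $V_0$ keeps its form, the onsite matrix becomes $h\sigma_z$, and $i\sigma_z$ becomes the real matrix $\Sigma=i\sigma_y\cosh\theta-\sigma_z\sinh\theta$. Thus
\begin{equation}
\begin{split}
\hat\Phi_b&=-t(\bar a_jRa_{j+1}+\bar a_{j+1}R^{-1}a_j)+U\hat n_j\hat n_{j+1}-\Delta(\bar a_j\Sigma a_j)(\bar a_{j+1}\Sigma a_{j+1}),\\
R&=\begin{pmatrix}r_-&w\\-w&r_+\end{pmatrix},\qquad r_\pm=\cos\phi\pm\frac{\gamma}{h}\sin\phi,\qquad w=\frac{\Omega}{h}\sin\phi,
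\end{split}\label{real}
\end{equation}
with $\det R=1$. All coefficients are now real. At $t=0$ the lowest state is $|v\rangle=\prod_j\bar a_{j-}|0\rangle$, and $\bar d_j=\bar a_{j+}a_{j-}$ creates an exciton of energy $2h$.

We next find the leading exciton couplings. Order the singly occupied states of a bond as $({+}{+},{+}{-},{-}{+},{-}{-})$. By Eq.~(\ref{real}), the amplitudes for tunneling into either doubly occupied state are $-t\mathbf f$, and those for tunneling back are $-t\mathbf f'$, where
\begin{equation}
\mathbf f=(-w,r_+,-r_-,-w),\qquad \mathbf f'=(-w,r_-,-r_+,-w).\label{ff}
\end{equation}
The energy denominator is $V_0$ on a bond with one exciton and $V_0+2h$ on a bond with none. We add the first order in $\Delta$ and subtract the vacuum energy. The exciton then has tunneling amplitudes $J_{R,L}$ and an energy shift $J_0$ per adjacent bond,
\begin{equation}
J_{R,L}=\frac{2t^2}{V_0}r_\pm^2+\frac{\Omega^2}{h^2}\Delta,\qquad
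J_0=-\frac{2t^2r_+r_-}{V_0}+\frac{2t^2w^2}{V_0+2h}+\frac{2\gamma^2}{h^2}\Delta .\label{J}
\end{equation}
When $J_LJ_R>0$ we write $J_{R,L}=\bar Je^{\pm g}$. The exponent $g$ is nonzero whenever $\gamma\sin2\phi\neq0$, and we take $g>0$ by reflecting the ladder if necessary. For $\Delta=0$ and $|\gamma|\ll\Omega$, $-g$ reduces to the imaginary vector potential of Ref.~\cite{Xu} at unit lattice spacing. Our superexchange term has the opposite overall sign, which affects $g$ only when $\Delta\ne0$.

Equation~(\ref{ff}) also contains the creation of one exciton, with amplitude proportional to $t^2wr_\pm$, and of two, with amplitude proportional to $t^2w^2$. These processes come from the interband tunneling $w$, which the effective model of Ref.~\cite{Xu} omits. They are of the same order as $J_{R,L}$, and they conserve neither the exciton number nor its parity. The gauge transformation multiplies them by $e^{\pm gj}$ and $e^{\pm2gj}$, so it cannot be applied perturbatively to a long ladder. Our main result includes them to all orders.

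\medskip
\noindent\textbf{Theorem 1.} \emph{Fix $\Omega,\gamma,\phi,V_0,U/t^2$ and $\Delta/t^2$ as above, with $J_LJ_R>0$, and let $0<\eta<g$. There are $t_0,C>0$ such that the following holds for $0<t<t_0$ and every $L\ge3$. All error terms are uniform in $L$ and in the indices.}

\emph{(i) The $L+1$ eigenvalues of $\hat H$ with the lowest real parts are real and simple. They are a vacuum energy $E_0$ and the exciton levels $E_0+2h+\omega_n$, with $\omega_n=O(t^2)$. All other eigenvalues satisfy ${\rm Re}\,E>E_0+2h+c_0$, where $c_0=\min(h/3,V_0/2)$.}

\emph{(ii) Each exciton eigenstate has the form $|\Psi_n\rangle=\sum_j\psi_j\hat B_j|\Psi_0\rangle$. Here $|\Psi_0\rangle$ is the exact vacuum, and $\hat B_j=\bar d_j+O(t)$ is exponentially localized near rung $j$. The real amplitudes $\psi_j$ satisfy exactly}
\begin{equation}
J_{R,j}(\omega_n)\psi_{j-1}+\varepsilon_j(\omega_n)\psi_j+J_{L,j}(\omega_n)\psi_{j+1}=\omega_n\psi_j,\qquad\psi_0=\psi_{L+1}=0 .\label{HN}
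\end{equation}
\emph{The coefficients are real analytic across the band. Up to $O(t^4)$, $J_{R,j}=J_R$, $J_{L,j}=J_L$, and $\varepsilon_j$ equals $2J_0$ in the interior and $J_0$ at the ends.}

\emph{(iii) Let $\sum_j\psi_j^2=1$. For all but at most two values of $n$,}
\begin{gather}
C^{-1}e^{-(g+\eta)(L-j)}\le|\psi_{j-1}|+|\psi_j|\le Ce^{-(g-\eta)(L-j)},\qquad 2\le j\le L,\label{amp}\\
\big|\langle\hat O_j\rangle_n-\langle\hat O_j\rangle_0\big|\le C\|\hat O_j\|\,e^{-(g-\eta)(L-j)},\label{obs}\\
P_j=\frac{h^2\psi_j^2}{h^2+\gamma^2(\sum_i\psi_i)^2}+O(t).\label{prob}
\end{gather}
\emph{Here $\langle\cdot\rangle_n$ is the ordinary normalized expectation value in $|\Psi_n\rangle$, $\hat O_j$ is any number-conserving observable of rung $j$, and $P_j$ is the probability that this rung is not found in $|-\rangle$.}
\medskip

The proof is given in the supplementary material. Equation~(\ref{HN}) assigns to each bond an exact imaginary vector potential, $\frac12\ln[J_{L,j}(\omega)/J_{R,j+1}(\omega)]=-g+O(t^2)$. Equations~(\ref{amp}) and (\ref{prob}) put a weight of order one on the last two rungs. Equation~(\ref{obs}) shows that the many-body state approaches the vacuum exponentially away from that edge. The two possible exceptions are states bound by the potential $\varepsilon_j$ at the ends.

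The same construction applies to other geometries. On a ring of even length, the band is
\begin{equation}
\omega(k)=2J_0+J_Re^{-ik}+J_Le^{ik}+O(t^4).\label{ring}
\end{equation}
Cutting one bond therefore collapses a complex loop of many-body levels onto the real axis. For a two-dimensional bilayer that is periodic along the field, the real spectrum and Eq.~(\ref{amp}) hold at each transverse momentum. The sign condition in Theorem 1 cannot be dropped: if $J_LJ_R<0$, a long open ladder has complex exciton levels at small $t$.

We now turn to the critical skin effect. After a Jordan-Wigner transformation, the Kitaev model of Ref.~\cite{Xu} has the Nambu matrix
\begin{equation}
\mathcal H(\Delta)=\begin{pmatrix}H_p&\Delta D\\ \Delta D^T&-H_p^T\end{pmatrix}.\label{BdG}
\end{equation}
The nonzero entries of the $L\times L$ blocks are $(H_p)_{jj}=\mu$, $(H_p)_{j+1,j}=-J_R$, $(H_p)_{j,j+1}=-J_L$, and $D_{j,j+1}=-D_{j+1,j}=1$. As in that work, we now regard $\Delta$, the exciton energy $\mu$, and $J_{R,L}=\bar Je^{\pm g}>0$ as independent parameters. Let $\Delta_c(L)$ be the infimum of the $\Delta>0$ for which $\mathcal H$ has a non-real eigenvalue.

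\medskip
\noindent\textbf{Theorem 2.} \emph{Let $g>0$, and define}
\begin{equation}
\mu_*=2\bar J\cosh^2g=\frac{(J_L+J_R)^2}{2\sqrt{J_LJ_R}},\qquad
\lambda(\mu)=\begin{cases}g,&|\mu|\le2\bar J,\\ g-{\rm arccosh}\sqrt{|\mu|/(2\bar J)},&2\bar J<|\mu|<\mu_*.\end{cases}\label{rate}
\end{equation}
\emph{For every $|\mu|<\mu_*$, $\Delta_c\le e^{-\lambda L+o(L)}$. The equality $\Delta_c=e^{-\lambda L+o(L)}$ holds for every $2\bar J<|\mu|<\mu_*$ and for almost every $|\mu|\le2\bar J$. For $|\mu|>\mu_*$, $\inf_L\Delta_c(L)>0$.}
\medskip

This is also proved in the supplementary material. The rate can be interpreted through a round trip. A particle crosses the chain with gain $e^{gL}$ and returns as a hole with gain $e^{(g-\kappa)L}$. Here $\kappa$ is the smallest decay rate of a hole at the energies of the particle band, and it vanishes when the two bands overlap. The threshold corresponds to $\Delta^2e^{(2g-\kappa)L}\sim1$. The critical effect thus persists after the bands separate, and ends when $\kappa=2g$.

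The rate $g$ for overlapping bands agrees with estimates for chains coupled onsite~\cite{Li,Yokomizo}. Qin \emph{et al.}~\cite{FQin} added an energy offset to that model and found that it delays the transition, but the offset enters their estimate only through a prefactor. Ardonne and Kurasov~\cite{Ardonne} characterized the limiting spectrum of the Kitaev chain at fixed pairing. Theorem 2 concerns the finite-size threshold, and shows that the offset changes its exponent.

The numerics of Ref.~\cite{Xu} use $J_L=0.75$, $J_R=1.25$ and $\mu=0.5$. These values belong to the overlapping regime, with $\lambda=\frac12\ln(5/3)$ and $\mu_*\approx2.07$. In the weakly tunneling ladder, however, $\mu=2h$ while $\mu_*=O(t^2)$. The exponentially small threshold is then absent, in agreement with Theorem 1.

We have shown that the excitonic skin effect is a property of exact many-body eigenstates at every size, and that pairing causes a critical skin effect in the Kitaev model only up to the energy $\mu_*$. The dependence of the skin depth on $\gamma/\Omega$ in Eq.~(\ref{J}) could be tested in lattice versions of dissipative spin-orbit coupled gases~\cite{Ren,Tao}. We have not evaluated or optimized $t_0$. States with several excitons lie outside Theorem 1, and their fate in long ladders remains open.

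\begin{thebibliography}{99}
\bibitem{Hatano} N. Hatano and D. R. Nelson, Phys. Rev. Lett. \textbf{77}, 570 (1996).
\bibitem{Yao} S. Yao and Z. Wang, Phys. Rev. Lett. \textbf{121}, 086803 (2018).
\bibitem{Zhang} K. Zhang, Z. Yang, and C. Fang, Phys. Rev. Lett. \textbf{125}, 126402 (2020).
\bibitem{Okuma} N. Okuma, K. Kawabata, K. Shiozaki, and M. Sato, Phys. Rev. Lett. \textbf{124}, 086801 (2020).
\bibitem{Song} F. Song, H.-Y. Wang, and Z. Wang, Non-Bloch PT symmetry breaking: Universal threshold and dimensional surprise, arXiv:2102.02230.
\bibitem{Li} L. Li, C. H. Lee, S. Mu, and J. Gong, Critical non-Hermitian skin effect, Nat. Commun. \textbf{11}, 5491 (2020).
\bibitem{Yokomizo} K. Yokomizo and S. Murakami, Scaling rule in critical non-Hermitian skin effect, arXiv:2107.03705.
\bibitem{FQin} F. Qin, Y. Ma, R. Shen, and C. H. Lee, Universal competitive spectral scaling from the critical non-Hermitian skin effect, arXiv:2212.13536.
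\bibitem{Wang} C. Wang and L. Li, Critical non-Hermitian skin effect and scale-free localization morphing in bilocally coupled Hatano-Nelson chains, arXiv:2609.06799.
\bibitem{Shen} R. Shen and C. H. Lee, Commun. Phys. \textbf{5}, 238 (2022).
\bibitem{Gliozzi} J. Gliozzi, G. De Tomasi, and T. L. Hughes, Phys. Rev. Lett. \textbf{133}, 136503 (2024).
\bibitem{Micallo} T. Micallo, C. Lehmann, and J. C. Budich, Correlation-induced sensitivity and non-Hermitian skin effect of quasiparticles, arXiv:2302.00019.
\bibitem{Yoshida} T. Yoshida, S.-B. Zhang, T. Neupert, and N. Kawakami, Non-Hermitian Mott skin effect, arXiv:2309.14111.
\bibitem{Ekman} C. Ekman, E. J. Bergholtz, and P. Molignini, Symmetry-fractionalized skin effects in non-Hermitian Luttinger liquids, arXiv:2603.28849.
\bibitem{YQin} Y. Qin, Y. S. Ang, C. H. Lee, and L. Li, Many-body critical non-Hermitian skin effect, arXiv:2506.01383.
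\bibitem{Xu} W. Xu and Q. Zhou, Excitonic skin effect, arXiv:2508.20027.
\bibitem{KT} J. R. Kirkwood and L. E. Thomas, Commun. Math. Phys. \textbf{88}, 569 (1983).
\bibitem{DK} N. Datta and T. Kennedy, J. Stat. Phys. \textbf{108}, 373 (2002).
\bibitem{Yarotsky} D. A. Yarotsky, Quasi-particles in weak perturbations of non-interacting quantum lattice systems, arXiv:math-ph/0411042.
\bibitem{DFPR} S. Del Vecchio, J. Fr\"ohlich, A. Pizzo, and S. Rossi, Lie-Schwinger block-diagonalization and gapped quantum chains: analyticity of the ground-state energy, arXiv:1908.07486.
\bibitem{Ardonne} E. Ardonne and V. Kurasov, On the non-hermitian Kitaev chain, J. Phys. A \textbf{58}, 205302 (2025).
\bibitem{Ren} Z. Ren \emph{et al.}, Nat. Phys. \textbf{18}, 385 (2022).
\bibitem{Tao} J. Tao, E. Mercado-Gutierrez, M. Zhao, and I. Spielman, arXiv:2504.08614.
\bibitem{GK} C. Gruber and H. Kunz, Commun. Math. Phys. \textbf{22}, 133 (1971).
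\bibitem{BE} P. Borwein and T. Erd\'elyi, \emph{Polynomials and Polynomial Inequalities} (Springer, 1995).
\end{thebibliography}

\newpage
\begin{center}\textbf{Supplementary material}\end{center}
\setcounter{equation}{0}
\renewcommand{\theequation}{S.\arabic{equation}}

We prove Theorems 1 and 2 in turn. Constants never depend on $L$. For Theorem 1 we fix a large number $\rho$, subject to two conditions stated below, and then take $t$ small.

\medskip
\emph{The vacuum.} This step and the next follow the method of Refs.~\cite{DK,Yarotsky}. We give them in full because our Hamiltonian is fermionic and non-Hermitian. In both steps $t$ may be complex, and the rungs may form any connected bipartite lattice with at most four bonds per rung. The lattice distance is written $|i-j|$.

A configuration $\alpha$ assigns to each rung one of the states $-$, $+$, empty, or doubly occupied, with equally many of the last two. We also write $\alpha$ for the set of rungs not in the state $-$, and $|\alpha|$ for their number. Let $\ell(S)$ be the least number of bonds in a connected subgraph containing the set $S$. Then $|\alpha|\le\ell(\alpha)+1$.

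The operators $\bar a_+a_-$, $a_-(1-\bar a_+a_+)$ and $\bar a_+\bar a_-a_-$ turn $|-\rangle$ into the other three rung states, and annihilate those three. Let $C_\alpha$ be the ordered product of these operators that produces $\alpha$. The states $|\alpha\rangle=C_\alpha|v\rangle$ form a basis, with dual basis $(\alpha|$. Each $C_\alpha$ is even in the fermions. The $C_\alpha$ commute, and their product vanishes when they overlap. Moreover $[\hat H_0,C_\alpha]=\mathcal E_\alpha C_\alpha$, where $\mathcal E_\alpha$ counts $2h$ for each exciton and $2h+V_0$ for each doubly occupied rung. Hence
\begin{equation}
\mathcal E_\alpha\ge h|\alpha|,\qquad\text{and}\qquad \mathcal E_\alpha-2h\ge c_0|\alpha|\quad\text{if }|\alpha|\ge2 .\label{gap}
\end{equation}
The configurations with $|\alpha|=1$ are the bare excitons $|j\rangle=\bar d_j|v\rangle$. Let $\|f\|_1=\sum_\alpha|f_\alpha|$ for $f=\sum_\alpha f_\alpha|\alpha\rangle$. In this norm, $C_\alpha$ is bounded by $1$ and $\hat\Phi_b$ by some $\epsilon=O(|t|)$.

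We seek $|\Psi_0\rangle=e^T|v\rangle$ with $T=\sum_{\alpha\ne\emptyset}T_\alpha C_\alpha$. Since $e^{-T}\hat H_0e^T=\hat H_0+\sum_\alpha\mathcal E_\alpha T_\alpha C_\alpha$, this is an eigenstate if
\begin{equation}
T_\alpha=\mathcal M(T)_\alpha\equiv-\mathcal E_\alpha^{-1}\sum_b(\alpha|e^{-T_b}\hat\Phi_be^{T_b}|v\rangle ,
\end{equation}
where $T_b$ keeps the terms of $T$ that meet $b$. Define $\|T\|_*=\max_j\sum_{\alpha\ni j}|\alpha||T_\alpha|\rho^{\ell(\alpha)}$.

Expand the exponentials. The terms with factors $\alpha_1,\dots,\alpha_m$ carry a total coefficient at most $2^m/m!$. They produce configurations inside $b\cup\alpha_1\cup\dots\cup\alpha_m$, with $\ell\le1+\sum_i\ell(\alpha_i)$. Summing $|T_\alpha|\rho^{\ell(\alpha)}$ over the $\alpha$ that meet $b$ gives at most $2\|T\|_*$. A given rung of the resulting configuration lies either in $b$, which leaves at most four choices of $b$, or in some $\alpha_i$, which leaves at most $4|\alpha_i|$. With Eq.~(\ref{gap}), this gives
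\begin{equation}
h\|\mathcal M(T)\|_*\le4\epsilon\rho\,(1+2\|T\|_*)\,e^{4\|T\|_*}.
\end{equation}
For $t$ in a small disk independent of $L$, the polynomial map $\mathcal M$ sends the unit ball into the ball of radius $1/8$. By Cauchy's estimate it is then a contraction on the ball of radius $1/2$. Its unique fixed point there is analytic in $t$, real for real $t$, and satisfies $\|T\|_*=O(|t|)$. In particular, the eigenvalue $E_0$ is real for real $t$.

\medskip
\emph{The exciton band.} The operator $\bar H=e^{-T}\hat He^T-E_0$ annihilates $|v\rangle$. Therefore
\begin{equation}
\bar H|\alpha\rangle=[\bar H,C_\alpha]|v\rangle=\mathcal E_\alpha|\alpha\rangle+F|\alpha\rangle,\qquad
F|\alpha\rangle=\sum_{b\cap\alpha\neq\emptyset}e^{-T_b}[\hat\Phi_b,C_\alpha]e^{T_b}|v\rangle .
\end{equation}
Let $\mathcal E$ and $N$ multiply $|\alpha\rangle$ by $\mathcal E_\alpha$ and $|\alpha|$, and put $\|f\|_{(j)}=\sum_\alpha|f_\alpha|\rho^{\ell(\alpha\cup\{j\})}$. At most $4|\alpha|$ bonds contribute to $F|\alpha\rangle$, so the same expansion gives
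\begin{equation}
\|Ff\|_{(j)}\le\epsilon'\|Nf\|_{(j)},\qquad\|Ff\|_1\le\epsilon'\|Nf\|_1,\qquad\epsilon'=8e^2\rho\epsilon .\label{F}
\end{equation}

Let $Q$ keep the configurations with $|\alpha|\ge2$. We seek vectors $\xi_j=Q\xi_j$, a matrix $M$, and numbers $m_j$ such that
\begin{equation}
\bar H(|j\rangle+\xi_j)=\sum_i(|i\rangle+\xi_i)(2h+M)_{ij}+m_j|v\rangle .\label{inv}
\end{equation}
The components of this equation are $m_j=(v|F(|j\rangle+\xi_j)$, $M_{ij}=(i|F(|j\rangle+\xi_j)$, and
\begin{equation}
\xi_j=(\mathcal E-2h)^{-1}\Big[\sum_i\xi_iM_{ij}-QF(|j\rangle+\xi_j)\Big].\label{xi}
\end{equation}
Put $\|\xi\|_*=\max_j\|N\xi_j\|_{(j)}$. Equation~(\ref{F}) gives
\begin{equation}
|m_j|+\sum_i|M_{ij}|\rho^{|i-j|}\le\epsilon'(1+\|\xi\|_*).\label{Mb}
\end{equation}
Also $\|\xi_i\|_{(j)}\le\rho^{|i-j|}\|\xi_i\|_{(i)}$. By Eq.~(\ref{gap}), the right side of Eq.~(\ref{xi}) thus has norm at most $\epsilon'(1+\|\xi\|_*)^2/c_0$. The contraction argument applies again. The solution is analytic in $t$, real for real $t$, and satisfies $\|\xi\|_*=O(|t|)$.

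Write $\hat\xi_j=\sum_\alpha(\xi_j)_\alpha C_\alpha$. If $M\psi=\omega\psi$, Eq.~(\ref{inv}) shows that $\sum_j\psi_j\hat B_j|\Psi_0\rangle$ is an eigenstate of $\hat H$ with energy $E_0+2h+\omega$, where
\begin{equation}
\hat B_j=\bar d_j+\hat\xi_j+\frac{m_j}{2h+\omega}.
\end{equation}
The remaining eigenvalues of $\bar H$ are those on the quotient by the span of $|v\rangle$ and the $|i\rangle+\xi_i$. There $\bar H$ acts on $f=Qf$ as $\mathcal Ef+QFf-\sum_i\xi_i(i|Ff$. An eigenvector with eigenvalue $E'$ therefore satisfies $\|(\mathcal E-E')f\|_1\le\epsilon'\|Nf\|_1$. If ${\rm Re}\,E'\le2h+c_0$, then $|\mathcal E_\alpha-E'|\ge c_0|\alpha|/2$, which contradicts this bound when $\epsilon'<c_0/2$. This proves the gap in part (i).

To identify $M$, put $\chi_j=e^T[|j\rangle+\xi_j+\sum_im_i(2h+M)^{-1}_{ij}|v\rangle]$. These vectors reduce to $|j\rangle$ at $t=0$ and satisfy $\hat H\chi_j=\sum_i\chi_i(E_0+2h+M)_{ij}$. Expand this identity in $t$ at fixed $L$. The tunneling has no matrix elements between bare excitons, so the second order is that of ordinary degenerate perturbation theory. On the ladder, the second-order term $M^{(2)}$ is thus the tridiagonal matrix defined by Eq.~(\ref{J}).

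Changing the sign of the fermion operators on one sublattice reverses $t$, multiplies each $C_\alpha$ by a sign, and fixes $\bar d_j$. By uniqueness of the fixed points, $M$ is even in $t$. Cauchy's estimate applied to Eq.~(\ref{Mb}) now gives
\begin{equation}
|M_{ij}-M^{(2)}_{ij}|\le Ct^4\rho^{-|i-j|}.\label{M}
\end{equation}
From here on $t$ is real and positive.

\medskip
\emph{Reduction to nearest neighbors.} Let $K_\beta$ be the $L\times L$ matrix with ones on the two first off-diagonals, a fixed real number $\beta$ in the first and last diagonal entries, and zeros elsewhere.

\medskip
\noindent\textbf{Lemma.} \emph{Let $1<\rho_0<\rho_2$ and $\sup_L\|K_\beta\|<x_0<\rho_0+1/\rho_0$. Suppose that the matrix $W(x)$ is analytic in the ellipse $\{z+1/z:1\le|z|<\rho_0\}$, is real for real $x$, and obeys $|W_{ik}(x)|\le\delta\rho_2^{-|i-k|}$. For $\delta$ below a constant independent of $L$, the matrix $K_\beta-x+W(x)$ has the same kernel as $K_\beta-x+Y(x)$, where $Y$ is tridiagonal, analytic, real for real $x$, and $O(\delta)$. This kernel is nonzero at exactly $L$ distinct points of $[-x_0,x_0]$. The $n$th point lies within $O(\delta)$ of the $n$th eigenvalue of $K_\beta$.}
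\medskip

\noindent\emph{Proof.} Fix a row $i$, and let $\Pi$ keep the components $k$ with $|k-i|\ge2$. We look for a row vector $y$ with $y_1=y_i=y_L=0$ such that
\begin{equation}
\Pi[y(K_\beta-x)]=-\Pi[(e_i+y)W],\label{row}
\end{equation}
where $e_i$ is the $i$th unit row. Use the norm $\sum_k|y_k|\rho_1^{|k-i|}$, with $\rho_0<\rho_1<\rho_2$.

For a given right side $f$, the equations read $y_{k-1}-xy_k+y_{k+1}=f_k$ for $|k-i|\ge2$, with $y_0=y_{L+1}=0$. We solve them inward from the two ends. The source $f_k$ contributes $\mathcal U_{m-1}(x/2)f_k$ to the component $m$ steps closer to $i$. Here $\mathcal U_{m-1}$ is the Chebyshev polynomial of the second kind, and $|\mathcal U_{m-1}(x/2)|\le m\rho_0^{m-1}$ in the ellipse. The solution operator therefore has norm at most $\sum_{m\ge1}m\rho_0^{m-1}\rho_1^{-m}<\infty$. Multiplication by $W$ has norm $O(\delta)$. A Neumann series thus solves Eq.~(\ref{row}), with $y$ analytic and of norm $O(\delta)$.

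Let $X$ be the matrix with these rows. Its absolute row sums are $O(\delta)$, so $1+X$ is invertible. By construction,
\begin{equation}
(1+X)(K_\beta-x+W)=K_\beta-x+Y,\qquad Y=X(K_\beta-x)+(1+X)W,
\end{equation}
is tridiagonal. The entries of $Y$ are $O(\delta)$. By Cauchy's estimate, so are their derivatives on $[-x_0,x_0]$.

For real $x$, a diagonal similarity turns $K_\beta+Y$ into a real symmetric matrix $K_\beta+Y_s(x)$ with off-diagonal entries $[(1+Y_{j,j+1})(1+Y_{j+1,j})]^{1/2}>0$. Both $\|Y_s\|$ and $\|dY_s/dx\|$ are $O(\delta)$. The eigenvalues $\nu_1(x)<\dots<\nu_L(x)$ are simple, since an eigenvector is determined by its first entry. By Weyl's inequality, each $\nu_n$ is a contraction of $[-x_0,x_0]$ and stays within $O(\delta)$ of the $n$th eigenvalue of $K_\beta$. So $\nu_n(x)=x$ has exactly one solution. Simplicity makes these $L$ solutions distinct. \hfill$\square$

\medskip
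\emph{Real spectrum and localization.} Let $\Gamma={\rm diag}(e^{gj})$ and $\beta=-J_0/\bar J$, which is independent of $t$. By Eq.~(\ref{M}),
\begin{equation}
\Gamma^{-1}(M-2J_0)\Gamma/\bar J=K_\beta+W,\qquad|W_{ik}|\le Ct^2(\rho e^{-g})^{-|i-k|}.
\end{equation}
We take $x_0=\rho_0=3+|\beta|$. Our first condition on $\rho$ is $\rho e^{-g}>\rho_0$. The lemma then gives $L$ distinct real eigenvalues $\omega_n=2J_0+\bar Jx_n$ of $M$, which completes part (i). Undoing the gauge transformation gives Eq.~(\ref{HN}), with $J_{R,j}=J_R(1+Y_{j,j-1})$, $J_{L,j}=J_L(1+Y_{j,j+1})$ and $\varepsilon_j=M^{(2)}_{jj}+\bar JY_{jj}$.

The matrix $K_\beta-K_0$ is semidefinite and has rank at most two. By interlacing, at most two eigenvalues of $K_\beta$ lie outside $[-2,2]$. For every other $n$, $x_n$ is within $O(t^2)$ of a point $x\in[-2,2]$. The transfer matrices of $u=\Gamma^{-1}\psi$ at the interior rungs are then within $O(t^2)$ of
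\begin{equation}
\mathcal T=\begin{pmatrix}x&-1\\1&0\end{pmatrix},\qquad\text{where}\quad\|\mathcal T^{\pm m}\|\le4(m+1).
\end{equation}
Choose $m$ with $8(m+1)\le e^{\eta m/2}$. For small $t$, every product of $m$ consecutive transfer matrices has norm at most $e^{\eta m/2}$, and so does its inverse. The ratio of $|u_{j-1}|+|u_j|$ to its value at $j=L$ thus lies between $C^{-1}e^{-\eta(L-j)/2}$ and $Ce^{\eta(L-j)/2}$. Since $\psi_j=e^{gj}u_j$, normalization places $|\psi_{L-1}|+|\psi_L|$ between two positive constants. This proves Eq.~(\ref{amp}), with $\eta/2$ in place of $\eta$.

\medskip
\emph{Physical observables.} We now use the ordinary inner product and operator norm. The state $|v\rangle$ is a normalized product state, and $\|C_\alpha\|\le c_1^{|\alpha|}$ with $c_1\ge1$ depending only on $\theta$. Put $\vartheta=\eta/(2g)$ and $z_0=(3e^g)^{1/\vartheta}$. Our second condition on $\rho$ is $\rho\ge3c_1z_0$. The terms of $\hat\xi_j$ that reach a distance $m$ or more from $j$ then have total norm at most $Ct(c_1/\rho)^m$. This completes part (ii).

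We need two properties of the vacuum. First, if an even operator $O$ acts on a set $S$ of at most three rungs, then
\begin{equation}
\langle O\rangle_0=\langle v|O|v\rangle+O(t)\|O\|.\label{near}
\end{equation}
Indeed, the part $T_S$ of $T$ that meets $S$ has norm $O(t)$, and $e^{T-T_S}|v\rangle$ has every rung of $S$ in the state $|-\rangle$.

Second, if even operators $O$ and $O'$ act on intervals $S$ and $S'$ separated by $d$ bonds, then
\begin{equation}
|\langle OO'\rangle_0-\langle O\rangle_0\langle O'\rangle_0|\le2\cdot3^{|S|+|S'|}z_0^{-d}\|O\|\|O'\|.\label{cluster}
\end{equation}
We prove this by a standard polymer argument~\cite{GK}. Write $e^T=\prod_\alpha(1+T_\alpha C_\alpha)$, and likewise for its adjoint. Call each $T_\alpha C_\alpha$, and each of their adjoints, a term $\nu$, with support $S_\nu=\alpha$. Give every bond a variable $|z_b|\le z_0$, and multiply each term by the $z_b$ of all bonds between its extreme rungs. Its norm is then at most $\tau_\nu=z_0^{\ell(\alpha)}c_1^{|\alpha|}|T_\alpha|$. For small $t$,
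\begin{equation}
\sum_{\nu:\,j\in S_\nu}\tau_\nu3^{|S_\nu|}\le6c_1\|T\|_*\le\ln(3/2).
\end{equation}

Let $\Xi(S)$ be the sum of $\prod_{\nu\in\mathcal G}\tau_\nu2^{|S_\nu|}$ over all sets $\mathcal G$ of terms linked to $S$ by chains of overlapping supports, including the empty set. Let $\Xi_m$ allow only chains of length at most $m$. Then $\Xi_0=1$ and
\begin{equation}
\Xi_{m+1}(S)\le\prod_{S_\nu\cap S\ne\emptyset}\big[1+\tau_\nu2^{|S_\nu|}\Xi_m(S_\nu)\big].
\end{equation}
Induction on $m$ gives $\Xi(S)\le(3/2)^{|S|}$.

Let $Z_\Lambda(O)$ be the unnormalized expectation value computed with the terms supported in $\Lambda$, and let $Z_\Lambda=Z_\Lambda(1)$. Expectation values in $|v\rangle$ factorize for even operators with disjoint supports. Separating the terms linked to $S$ gives
\begin{equation}
Z_\Lambda(O)=\sum_{\mathcal G}O_{\mathcal G}\,Z_{\Lambda\setminus(S\cup S_{\mathcal G})},\qquad|O_{\mathcal G}|\le\|O\|\prod_{\nu\in\mathcal G}\tau_\nu ,\label{Z}
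\end{equation}
where $S_{\mathcal G}$ is the union of the supports in $\mathcal G$. We claim that $0<|Z_{\Lambda\setminus\{j\}}|\le2|Z_\Lambda|$. If this holds for smaller sets, Eq.~(\ref{Z}) with $O=1$ and $S=\{j\}$ gives $|Z_\Lambda/Z_{\Lambda\setminus\{j\}}-1|\le\Xi(\{j\})-1\le1/2$. The claim follows by induction, and Eq.~(\ref{Z}) then gives $|Z_\Lambda(O)/Z_\Lambda|\le3^{|S|}\|O\|$.

The connected correlation is therefore analytic in the $z_b$ and bounded by $2\cdot3^{|S|+|S'|}\|O\|\|O'\|$. It vanishes when any of the $d$ variables between $S$ and $S'$ is zero, since the state then factorizes. The Schwarz lemma in each of these variables gives Eq.~(\ref{cluster}) at $z_b=1$.

Now let $\hat B=\sum_j\psi_j\hat B_j$ and $\hat B_{\rm bare}=\sum_j\psi_j\bar d_j$. Since $\sum_j|\psi_j|\le C$, we have $\|\hat B-\hat B_{\rm bare}\|=O(t)$. Applying Eq.~(\ref{near}) term by term gives
\begin{equation}
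\langle\hat B^\dagger\hat O_j\hat B\rangle_0=\langle v|\hat B_{\rm bare}^\dagger\hat O_j\hat B_{\rm bare}|v\rangle+O(t)\|\hat O_j\|.
\end{equation}
On each rung, $|+\rangle=-(\gamma/\Omega)|-\rangle+(h/\Omega)|\!\perp\rangle$, where $|\!\perp\rangle$ is a unit vector orthogonal to $|-\rangle$. Hence $\langle\hat B^\dagger\hat B\rangle_0=[h^2+\gamma^2(\sum_i\psi_i)^2]/\Omega^2+O(t)$, which is bounded away from zero. For $\hat O_j=1-|-\rangle\langle-|$, the numerator is $h^2\psi_j^2/\Omega^2+O(t)$. This proves Eq.~(\ref{prob}).

Finally, put $d=L-j$ and $m=\lfloor(1-\vartheta)d\rfloor$. Let $\hat B'$ keep the constant in $\hat B$ and the terms supported on the last $m$ rungs. The decay of $\psi$ and of the tails of $\hat\xi_i$ gives $\|\hat B-\hat B'\|\le Ce^{-(g-\eta/2)m}$. The operator $\tilde O=\hat O_j-\langle\hat O_j\rangle_0$ commutes with $\hat B'$, and at least $\vartheta d$ bonds separate their supports. Applying Eq.~(\ref{cluster}) to $\tilde O$ and $\hat B'^\dagger\hat B'$ gives
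\begin{equation}
|\langle\hat B^\dagger\tilde O\hat B\rangle_0|\le C\|\hat O_j\|\big[e^{-(g-\eta/2)m}+3^dz_0^{-\vartheta d}\big]\le C'\|\hat O_j\|e^{-(g-\eta)d}.
\end{equation}
Dividing by $\langle\hat B^\dagger\hat B\rangle_0$ gives Eq.~(\ref{obs}) and completes the proof of Theorem 1.

\medskip
\emph{Other geometries and the sign condition.} A lattice symmetry of $\hat H$ permutes the $\bar d_j$, and permutes the $C_\alpha$ up to signs. By uniqueness of the fixed points, it commutes with $M$. On a ring of even length $L\ge4$, $M$ is therefore circulant, and Eq.~(\ref{M}) gives Eq.~(\ref{ring}).

For the bilayer, take an even circumference $L_y\ge4$, with transverse bonds given by Eq.~(\ref{H}) at $\phi=0$. Transverse translations split $M$ into $L\times L$ blocks $M(k_y)$, and transverse reflection makes these blocks real. Summing over the transverse distance preserves Eq.~(\ref{M}). At second order, the new bonds add only a real constant to each block. The lemma and the proof of Eq.~(\ref{amp}) thus apply to every $M(k_y)$.

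On the open ladder, Eq.~(\ref{M}) also gives ${\rm tr}(M-2J_0)^2=2(L-1)J_LJ_R+2J_0^2+O(Lt^6)$. If $J_LJ_R<0$, this is negative for small $t$ and large $L$, so some levels are not real.

\medskip
\emph{Lower bounds on the critical pairing.} We set $\bar J=1$. Exchanging the two blocks maps $\mathcal H^T$ to $-\mathcal H$, so the spectrum is symmetric under $E\to-E$. Conjugation by $(-1)^j$ maps $\mathcal H$ at $\mu$ to $-\mathcal H$ at $-\mu$, so we may take $\mu\ge0$. Define $\kappa={\rm arccosh}\max(1,\mu-1)$. Then $\lambda=g-\kappa/2$, and $\mu>\mu_*$ is equivalent to $\kappa>2g$.

We have $H_p=\Gamma(\mu-K_0)\Gamma^{-1}$. For ${\rm Re}\,p>0$, the inverse of $\Gamma(2\cosh p-K_0)\Gamma^{-1}$ is
\begin{equation}
G^{(p)}_{jk}=e^{g(j-k)}\,\frac{\sinh[p\min(j,k)]\,\sinh[p(L+1-\max(j,k))]}{\sinh p\,\sinh[p(L+1)]}.\label{G}
\end{equation}
It obeys $|G^{(p)}_{jk}|\le Ce^{g(j-k)-|j-k|{\rm Re}\,p}$, uniformly when ${\rm Re}\,p$ is bounded away from zero. We parametrize the energy by $2\cosh p=\mu-E$ and $2\cosh q=\mu+E$.

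For $\mu>2$, put $x=\mu-E$. When $x$ is near $[-2,2]$, the hole block of $\mathcal H-E$ is invertible. Eliminating it shows that $E$ is an eigenvalue exactly when $K_0-x+W(x)$ is singular, where
\begin{equation}
W=-\Delta^2\,\Gamma^{-1}D\,G^{(q)T}D^T\Gamma,\qquad|W_{jk}|\le C\Delta^2e^{(2g-{\rm Re}\,q)|j-k|}.\label{W}
\end{equation}
On $[-2,2]$ we have $q\ge\kappa$.

If $\mu>\mu_*$, then ${\rm Re}\,q-2g$ has a positive lower bound on a thin ellipse around $[-2,2]$. The lemma applies with $\beta=0$, $\delta=C\Delta^2$, and $\rho_0$ close to $1$. For $\Delta$ below a constant, it gives $L$ distinct positive eigenvalues. Their negatives complete the spectrum. Hence $\inf_L\Delta_c>0$.

If $2<\mu<\mu_*$, surround the eigenvalues $2\cos[n\pi/(L+1)]$ of $K_0$ by disjoint disks of radius $cL^{-2}$, with $c>0$ small. On these disks ${\rm Re}\,q\ge\kappa-O(L^{-2})$, so $\|W\|\le C\Delta^2Le^{2\lambda L}$. While this is less than $cL^{-2}$, no zero of $\det(K_0-x+W)$ can cross a boundary circle. Each disk then holds exactly one zero, which is real by conjugation symmetry. The corresponding energies and their negatives again exhaust the spectrum. Hence $\Delta_c\ge c'L^{-3/2}e^{-\lambda L}$ for some $c'>0$.

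If $\mu\le2$, conjugate $\mathcal H$ by ${\rm diag}(\Gamma,\Gamma^{-1})$, measuring $j$ from the center of the chain. The result is the symmetric matrix ${\rm diag}(\mu-K_0,K_0-\mu)$ plus a real perturbation of norm at most $2\Delta e^{gL}$. Levels within one block are at least $cL^{-2}$ apart. The set of $\mu$ for which levels of different blocks come within $L^{-4}$ has measure at most $L^{-2}$. By the Borel-Cantelli lemma, for almost every $\mu$ all spacings exceed $L^{-4}$ once $L$ is large. The disk argument then gives $\Delta_c\ge\frac14L^{-4}e^{-gL}$.

\medskip
\emph{Upper bound on the critical pairing.} Let $\mu<\mu_*$ and $0<\lambda'<\lambda$. As a non-real $E$ approaches $\max(0,\mu-2)$, ${\rm Re}(p+q)$ tends to $\kappa$. We can therefore fix a non-real $E$ with $g_E\equiv2g-{\rm Re}(p+q)>2\lambda'$. Consider
\begin{equation}
\mathcal P(s)=\frac{\det[\mathcal H(\sqrt s)-E]}{\det[\mathcal H(0)-E]}=\det\big[1+s\,G^{(p)}D\,G^{(q)T}D^T\big],
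\end{equation}
a polynomial of degree at most $L$. We show that its slope at $s=0$ is too large for the spectrum to stay real.

The slope is $\mathcal P'(0)=\sum_{jk}G^{(p)}_{jk}(DG^{(q)}D^T)_{jk}$. With $m=L+1-j$, the summand is bounded by $Ce^{g_E(L+1-m-k)}$. Put $u_p(k)=e^{-gk}\sinh pk$. At fixed $m$ and $k$, Eq.~(\ref{G}) gives $e^{-(g-p)(L+1)}G^{(p)}_{jk}\to2u_p(m)u_p(k)/\sinh p$. By dominated convergence,
\begin{equation}
e^{-(2g-p-q)(L+1)}\mathcal P'(0)\to-\frac{4\mathcal B^2}{\sinh p\sinh q},\qquad
\mathcal B=\sum_{k\ge1}u_p(k)[u_q(k+1)-u_q(k-1)].
\end{equation}
A shift of the index gives $\mathcal B=\sum_{k\ge1}e^{-g(2k+1)}\mathcal W_k$, where $\mathcal W_k=\sinh pk\,\sinh q(k+1)-\sinh p(k+1)\,\sinh qk$. We have $\mathcal W_0=0$ and $\mathcal W_k-\mathcal W_{k-1}=2E\sinh pk\,\sinh qk$. Summing the geometric series, we obtain
\begin{equation}
\mathcal B=\frac{E}{\sinh g}\sum_{k\ge1}e^{-2gk}\sinh pk\,\sinh qk
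=\frac{E\cosh g\,\sinh p\,\sinh q}{[\cosh2g-\cosh(p+q)][\cosh2g-\cosh(p-q)]}\neq0 .
\end{equation}
Thus $|\mathcal P'(0)|\ge ce^{g_EL}$ for large $L$.

Suppose that $\Delta_c>e^{-\lambda'L}$ for infinitely many $L$, and put $s_0=e^{-2\lambda'L}$. For these $L$ and all $0\le s\le s_0$, the spectrum of $\mathcal H(\sqrt s)$ lies in a fixed real interval. For any fixed polynomial $f$,
\begin{equation}
\big|{\rm tr}f(\mathcal H(\sqrt s))-{\rm tr}f(\mathcal H(0))\big|\le C_fL\sqrt{s_0}=o(L).
\end{equation}
Polynomials approximate $\ln|x-E|$ uniformly on that interval, so $\max_{[0,s_0]}|\mathcal P|\le e^{o(L)}$.

Markov's inequality~\cite{BE} states that a polynomial of degree at most $L$ satisfies $|\mathcal P'(0)|\le2L^2s_0^{-1}\max_{[0,s_0]}|\mathcal P|$. It follows that $|\mathcal P'(0)|\le e^{2\lambda'L+o(L)}$, which contradicts $g_E>2\lambda'$. Hence $\Delta_c\le e^{-\lambda'L}$ for all large $L$. Letting $\lambda'\to\lambda$ completes the proof of Theorem 2.

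\end{document}
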